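\documentclass{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\tg}{\mathfrak t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\spn}{span}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Filling tensor space with signatures of membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lotter and Schmitz showed that signature matrices of membranes satisfy no polynomial equation, and conjectured the same for every higher level of the $\mathsf{id}$-signature. We prove this conjecture and determine asymptotically how large the membranes must be. For $k\geq3$, the level $k$ tensors of piecewise bilinear membranes in $\R^d$ of order $(m,n)$ are Zariski dense once $m,n\geq2$ and $mn\geq(1+o(1))d^{k-1}$. This matches the parameter count, holds for grids of every shape, and allows $d$, $k$ or both to grow. With twice as many cells, every real tensor is attained. For polynomial membranes we obtain the optimal bound up to a factor depending on $k$. We also find the exact threshold in the matrix case.
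\end{abstract}
\textbf{Keywords:} two-parameter signatures, signature varieties, iterated integrals, free Lie algebras, matrix congruence
\\\\
\textbf{MSC codes:} 60L10, 14Q15, 15A69

\section{Introduction}

Let $V=\R^d$. The \emph{signature} $\sigma(\gamma)$ of a path $\gamma:[0,1]\to V$ is the tensor series with components
\[
\sigma^{(k)}(\gamma)=\int_{\Delta_k}\dot\gamma(s_1)\otimes\dots\otimes\dot\gamma(s_k)\,\mathrm d\mathbf s,\qquad \Delta_k=\{0\leq s_1\leq\dots\leq s_k\leq1\}.
\]
These tensors are far from arbitrary. For instance, the symmetrization of $\sigma^{(k)}(\gamma)$ has rank at most one. The varieties they sweep out were introduced in \cite{AFS}.

\subsection*{The $\mathsf{id}$-signature}
For a \emph{membrane} $X:[0,1]^2\to V$, the $k$-th level of the \emph{$\mathsf{id}$-signature} \cite{DEHT} is
\[
\sigma^{(k)}(X)=\int_{\Delta_k\times\Delta_k}\partial_{12}X(s_1,t_1)\otimes\dots\otimes\partial_{12}X(s_k,t_k)\,\mathrm d\mathbf s\,\mathrm d\mathbf t\in V^{\otimes k}.
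\]
As in \cite{LS}, we call $X$ \emph{piecewise bilinear of order $(m,n)$} if it is continuous and biaffine on each cell of the uniform $m\times n$ grid. We call it \emph{polynomial of order $(m,n)$} if it has degree at most $m$ in $s$ and at most $n$ in $t$. Let $\mathcal B_{d,k,m,n}$ and $\mathcal P_{d,k,m,n}$ be the Zariski closures in $(\CC^d)^{\otimes k}$ of the level $k$ tensors of these two families. Both are symmetric in $m$ and $n$. Both increase with $m$ and $n$, since a row of cells on which $\partial_{12}X=0$ does not affect the signature.

\subsection*{A filling problem}
For $k=2$ the two varieties agree and are denoted by $\mathcal M_{d,m,n}$. The main theorem of Lotter and Schmitz \cite[Theorem 4.13]{LS} states that
\begin{equation}\label{eq:LS}
\mathcal M_{d,m,n}=\CC^{d\times d}\qquad\text{if }m,n\geq2\text{ and }m+n>d.
\end{equation}
They conjecture that the higher levels are free of relations as well \cite[Conjecture 5.1]{LS}, and verify this by computer for $d=k=3$.

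The numerical condition in \eqref{eq:LS} has to change with the level. In both families $\partial_{12}X$ has $dmn$ parameters. Moreover, for $n=1$ one only gets multiples of path signatures. So for $d,k\geq2$, either variety can fill $(\CC^d)^{\otimes k}$ only if
\begin{equation}\label{eq:necessary}
m,n\geq2\qquad\text{and}\qquad mn\geq d^{k-1}.
\end{equation}

\subsection*{Main results}
We show that for $k\geq3$ the conditions \eqref{eq:necessary} are asymptotically sufficient.

\begin{theorem*}[\ref{thm:main}]
Let $\eps>0$. For all but finitely many pairs $(d,k)$ with $d\geq2$ and $k\geq3$ the following holds. If $m\geq n\geq2$ and
\[
mn\geq(1+\eps)\,d^{k-1},
\]
then $\mathcal B_{d,k,m,n}=(\CC^d)^{\otimes k}$, and every tensor in $(\R^d)^{\otimes k}$ is the level $k$ signature of a piecewise bilinear membrane of order $(2m,n)$. The same is true for all $d\geq2$ and $k\geq3$, without exceptions, if $\eps=C/\sqrt d$ for an absolute constant $C$.
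\end{theorem*}

If one gives up the optimal constant, a short argument excludes relations between different levels too.

\begin{theorem*}[\ref{thm:tworows}]
Let $m=1+d+\dots+d^{k-1}$. The entries of $\sigma^{(1)},\dots,\sigma^{(k)}$ are algebraically independent on piecewise bilinear membranes of order $(m,2)$. On those of order $(2m,2)$ they simultaneously take any prescribed real values.
\end{theorem*}

For polynomial membranes we reach \eqref{eq:necessary} up to a constant factor.

\begin{theorem*}[\ref{thm:poly}]
For each $k\geq3$ there is a constant $C_k$ such that, if $m,n\geq2$ and $mn\geq C_kd^{k-1}$, every tensor in $(\R^d)^{\otimes k}$ is the level $k$ signature of a polynomial membrane of order $(m,n)$.
\end{theorem*}

In the matrix case we turn \eqref{eq:LS} into an equivalence.

\begin{theorem*}[\ref{thm:matrix}]
Let $m,n\geq2$. Then $\mathcal M_{d,m,n}=\CC^{d\times d}$ if and only if either $m+n>d$, or $m+n=d$ is odd and $m,n\geq3$.
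\end{theorem*}

We do not decide whether $\eps=0$ is admissible in Theorem~\ref{thm:main}; see Question~\ref{q:exact}.

Congruence normal forms, on which \eqref{eq:LS} rests, are not available for $k\geq3$. We work with the differential of the signature map instead. A membrane is read from left to right as a path, and we build it from vertical strips whose path signatures are nearly trivial. Such strips contribute to the differential independently of each other. The task is then to design strips that waste almost none of their parameters and whose contributions barely overlap.

\subsection*{Related work}
The varieties $\mathcal M_{d,m,n}$ and the description of membrane signatures by path signatures are due to \cite{LS}, which builds on \cite{AFS,PSS}. Am\'endola, Riffo and Schmitz \cite{ARS} recently studied the full two-parameter signature of \cite{DEHT}, which has one tensor for each permutation and does satisfy shuffle relations. They compute the dimensions of the resulting universal varieties. They prove at level two, and conjecture at higher levels, that piecewise bilinear membranes fill these varieties. We only consider identity permutations, and we know of no earlier general filling result for $k\geq3$.

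Several of our tools are classical. Retracing a path to obtain a submersion onto a neighbourhood of the identity is the usual argument for Chow's theorem. Adding tangent spaces and specializing them follows the use of Terracini's lemma for secant varieties. The convexity argument in Lemma~\ref{lem:words} is of the kind used in Strassen's tensor degenerations \cite{Str}. The $q$-bracketing operator in Lemma~\ref{lem:quadratic} and its eigenvalues are known from the theory of noncommutative symmetric functions \cite{KLT}. For free Lie algebras we refer to \cite{Reu}.

\paragraph{Outline.}
Section~\ref{sec:paths} introduces the cost of a space of tangent vectors. Section~\ref{sec:bilinear} proves Theorem~\ref{thm:tworows} and gives explicit bounds that are asymptotically optimal for large $d$. Section~\ref{sec:high} treats fixed $d$ and large $k$, and completes the proof of Theorem~\ref{thm:main}. Polynomial membranes are the subject of Section~\ref{sec:poly}, and matrices that of Section~\ref{sec:matrix}. Section~\ref{sec:outlook} lists what remains open.

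\section{Membranes as paths}\label{sec:paths}

We write the product of the tensor algebra $T(E)$ by juxtaposition, and $z^{(p)}$ for the degree $p$ part of a series $z$. The algebra truncated at level $j$ is $T^{\leq j}(E)$, and
\[
N_j:=\dim T^{\leq j}(V)=1+d+\dots+d^j .
\]
Basis tensors of $T(V)$ are words in the letters $\mathtt1,\dots,\mathtt d$. For a finite dimensional space $H$ of series, $\ini(H)$ is the span of the lowest degree parts of its elements. It is graded and has the same dimension as $H$. The antipode is $\overline{u_1\cdots u_p}=(-1)^pu_p\cdots u_1$. We put $\ad(u_1\cdots u_p)h=[u_1,[\dots,[u_p,h]]]$ and extend linearly.

By Chen's identity, a piecewise linear path with \emph{steps} $u_1,\dots,u_m$ has signature $e^{u_1}\cdots e^{u_m}$. Steps are allowed to be zero. Every path signature $g$ satisfies $\overline g=g^{-1}$ and $\ad(g)h=ghg^{-1}$.

\subsection{The differential of the signature}
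Let $W$ be an $n$-dimensional space of functions of $t$ vanishing at $0$: either the piecewise linear functions on the uniform grid, or the polynomials of degree at most $n$. Put $U=V\otimes W$. A path $\gamma$ in $U$ defines the membrane $X_\gamma(s,t)=\gamma(s)(t)$. In the first case, paths with $m$ steps give piecewise bilinear membranes of order $(m,n)$. In the second case, paths of degree at most $m$ give polynomial membranes of order $(m,n)$. By Fubini's theorem, as in \cite[Proposition 3.3]{LS},
\[
\sigma(X_\gamma)=P(\sigma(\gamma)),\qquad
P\big((v_1\otimes f_1)\cdots(v_p\otimes f_p)\big):=v_1\cdots v_p\int_{\Delta_p}\dot f_1(t_1)\cdots\dot f_p(t_p)\,\mathrm d\mathbf t .
\]
We write $P_k(z)=P(z)^{(k)}$.

The series $g(s)=\sigma(\gamma|_{[0,s]})$ solves $\dot g=g\dot\gamma$. Variation of constants gives
\begin{equation}\label{eq:variation}
\frac{\mathrm d}{\mathrm d\tau}\Big|_{\tau=0}\sigma(\gamma+\tau\eta)=\Big(\int_0^1\ad(g(s))\,\dot\eta(s)\,\mathrm ds\Big)\,\sigma(\gamma).
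\end{equation}
Hence, on paths with $m$ steps, the image of the differential of $\sigma$ at $\gamma$ is $\tg(\gamma)\sigma(\gamma)$, where
\begin{equation}\label{eq:tangent}
\tg(\gamma)=\sum_{i=1}^m\ad(\lambda_i)U,\qquad \lambda_i=e^{u_1}\cdots e^{u_{i-1}}\int_0^1e^{\tau u_i}\,\mathrm d\tau .
\end{equation}

\subsection{The cost of a subspace}
Until the end of Section~\ref{sec:high}, $W$ consists of piecewise linear functions. Series are truncated at level $k$ unless stated otherwise. For subspaces $E,E_1,E_2,\dots$ we write $E\subseteq\lim E_\nu$ if every element of $E$ is the limit of a sequence with $\nu$-th term in $E_\nu$. If $E$ is the whole ambient space, this forces $E_\nu=E$ for large $\nu$.

\begin{definition}
A subspace $\hh\subseteq T^{\leq k}(U)$ has \emph{cost at most $m$} if there are paths $\gamma_\nu$ with $m$ steps such that $\sigma(\gamma_\nu)\to1$ and $\hh\subseteq\lim\tg(\gamma_\nu)$. A subspace $F\subseteq V^{\otimes k}$ has \emph{cost at most $m$} if $F\subseteq\lim P_k(\hh_\nu)$ for some $\hh_\nu$ of cost at most $m$. We denote the least cost of $V^{\otimes k}$ by $\mu_{d,k}(n)$.
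\end{definition}

\begin{proposition}\label{prop:fill}
If $m\geq\mu_{d,k}(n)$, then $\mathcal B_{d,k,m,n}=(\CC^d)^{\otimes k}$, and $\sigma^{(k)}$ maps the piecewise bilinear membranes of order $(2m,n)$ onto $V^{\otimes k}$. The analogous statements hold for $(\sigma^{(1)},\dots,\sigma^{(k)})$ if $P(\hh)=V\oplus\dots\oplus V^{\otimes k}$ for some $\hh$ of cost at most $m$.
\end{proposition}
\begin{proof}
There is an $\hh$ of cost at most $m$ with $P_k(\hh)=V^{\otimes k}$. For the corresponding paths and large $\nu$, both $P_k(\tg(\gamma_\nu)\sigma(\gamma_\nu))$ and $P_k(\tg(\gamma_\nu))$ equal $V^{\otimes k}$. The first equality says that $\sigma^{(k)}$ is a submersion at $X_{\gamma_\nu}$, so its image is Zariski dense.

Now follow $\gamma_\nu$ by its reverse. This path has $2m$ steps and signature $1$. By the second equality, $\sigma^{(k)}$ is a submersion there. The image therefore contains a neighbourhood of $0$, and scaling the membrane gives all of $V^{\otimes k}$. The proof for several levels is the same.
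\end{proof}

\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item Let $\hh_\beta$ have cost at most $m_\beta$, and let the $g_\beta$ be among the partial products $e^{u_1}\cdots e^{u_i}$, $0\leq i\leq L$, of one path with $L$ steps. Then $\sum_\beta\ad(g_\beta)\hh_\beta$ has cost at most $2L+\sum_\beta m_\beta$.
\item Both notions of cost are subadditive. If $E\subseteq\lim E_\nu$ and all $E_\nu$ have cost at most $m$, then so does $E$. The cost in $T^{\leq k}(U)$ is invariant under $\mathrm{GL}(U)$.
\item If $\gamma$ has $m$ steps, then $\ini(\tg(\gamma))$ has cost at most $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), traverse the given path, insert the $\nu$-th path for $\hh_\beta$ at the vertex belonging to $g_\beta$, and return by the steps $-u_L,\dots,-u_1$. The total signature tends to $1$, and the signature up to the $\beta$-th insertion tends to $g_\beta$. Now apply \eqref{eq:tangent}. In (2), subadditivity is the case $L=0$, limits are handled by a diagonal sequence, and invariance is clear. For (3) take the paths $\eps\gamma$ with $\eps\to0$. The space $\tg(\eps\gamma)$ arises from $\tg(\gamma)$ by multiplying degree $p$ by $\eps^p$.
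\end{proof}

Spaces of small cost come from a Krylov-type argument: the vertices of a generic path are independent for as long as there is room.

\begin{lemma}\label{lem:krylov}
Let $u_1,u_2,\ldots\in V$ be generic and $g_i=e^{u_1}\cdots e^{u_i}\in T^{\leq j}(V)$.
\begin{enumerate}
\item For a power series $f$ with $f(0)=1$, the elements $\lambda_i=g_{i-1}f(u_i)$ with $1\leq i\leq N_j$ form a basis of $T^{\leq j}(V)$.
\item For a given subspace $F\subseteq V^{\otimes j}$ of codimension $c$ and any given $c$ indices $i\geq N_j$, the tensors $g_i^{(j)}$ form a basis modulo $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking multilinear parts shows that the products $e^{v_1}\cdots e^{v_j}$ span $T^{\leq j}(V)$.

(1) Let $r$ be maximal such that $\lambda_1,\dots,\lambda_r$ are generically independent. Left multiplication by $g_i$ carries the sequence belonging to $u_{i+1},u_{i+2},\dots$ to $\lambda_{i+1},\lambda_{i+2},\dots$. So generically each later term lies in the span of the $r$ terms before it. Thus $\lambda_1,\dots,\lambda_{r+j+1}$ have rank at most $r$ for generic steps, and hence for all steps. Fix generic $u_1,\dots,u_r$ and continue with $v_1,\dots,v_j,0$. Then the span of $\lambda_1,\dots,\lambda_r$ contains all $g_re^{v_1}\cdots e^{v_j}$, so $r=N_j$.

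(2) Let $G_i$ be the Zariski closure of the set of all products of $i$ exponentials. These irreducible varieties increase with $i$, and $G_{i+1}$ is the closure of $G_ie^V$. By dimension, they are constant for $i\geq N_j$. So the generic rank modulo $F$ of a given number of consecutive terms $g_i^{(j)},g_{i+1}^{(j)},\dots$ does not depend on $i\geq N_j$. With this shift invariance, the argument of (1) shows that $c$ consecutive terms form a basis modulo $F$. Arbitrary indices specialize to consecutive ones by setting intermediate steps to zero.
\end{proof}

\begin{corollary}\label{cor:jets}
Let $A\subseteq U$ be a subspace and $N=\dim T^{\leq j}(A)$. Then $\ad(T^{\leq j}(A))U$ has cost at most $N$. If $\hh$ has cost at most $m$, then $\ad(T^{\leq j}(A))\hh$ has cost at most $N(m+2)$.
\end{corollary}
\begin{proof}
Take $N$ generic steps in $A$. By Lemma~\ref{lem:krylov}(1), each $z\in A^{\otimes p}$ with $p\leq j$ is a combination of the $\lambda_i$ up to terms of degree greater than $j$. If we multiply the steps by $\eps$ and this combination by $\eps^{-p}$, it tends to $z$ as $\eps\to0$. For the first claim take $f(u)=\int_0^1e^{\tau u}\mathrm d\tau$ and use \eqref{eq:tangent}. For the second take $f=1$ and use Lemma~\ref{lem:rules}(1) and (2).
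\end{proof}

In particular, $[A,U]$ has cost at most $\dim A+1$.

\section{Piecewise bilinear membranes}\label{sec:bilinear}

Let $f_i\in W$ have slope $n$ on $[\frac{i-1}n,\frac in]$ and slope $0$ elsewhere. We write $v_{[i]}=v\otimes f_i$ and call this a letter in \emph{row} $i$. The notation $z_{[i]}$ extends multiplicatively to $z\in T(V)$. Monomials whose row indices are not weakly increasing span a two-sided ideal contained in $\ker P$. We write $\equiv$ for congruence modulo this ideal. On the other monomials,
\begin{equation}\label{eq:P}
P\big((z_1)_{[1]}\cdots(z_n)_{[n]}\big)=\frac{z_1\cdots z_n}{p_1!\cdots p_n!}\qquad\text{for }z_i\in V^{\otimes p_i}.
\end{equation}
Call the rows $2,\dots,n$ \emph{upper}. In the following situations one half of each commutator lies in the ideal:
\begin{align}
\ad(x_{[1]})h&\equiv x_{[1]}h&&\text{if every monomial of $h$ has an upper letter},\label{eq:left}\\
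\ad(y)h&\equiv h\,\overline y&&\text{if $y$ is upper and every monomial of $h$ meets row }1.\label{eq:right}
\end{align}

\subsection{Two rows}

\begin{theorem}\label{thm:tworows}
Let $d,k\geq1$ and $m=N_{k-1}$. The entries of $\sigma^{(1)},\dots,\sigma^{(k)}$ are algebraically independent on piecewise bilinear membranes of order $(m,2)$. On those of order $(2m,2)$ they simultaneously take any prescribed real values.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:jets}, the space $\ad(T^{\leq k-1}(V_{[1]}))U$ has cost at most $m$. By \eqref{eq:P} and \eqref{eq:left} we have $P(\ad(z_{[1]})v_{[2]})=zv/p!$ for $z\in V^{\otimes p}$ and $v\in V$. Apply Proposition~\ref{prop:fill}.
\end{proof}

\subsection{Explicit bounds}
To make use of all rows, we give each upper row its own suffix. Let $y_2,\dots,y_n$ be paths in $V$ with $L$ steps, and put $r_i=\sigma(y_i)^{-1}$. Let $g_\eps$ be the signature of the path $\sum_{i\geq2}\eps^i(y_i)_{[i]}$, which also has $L$ steps.

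\begin{lemma}\label{lem:rows}
Let $z\in V^{\otimes p}$ with $1\leq p\leq k-1$, let $v,v'\in V$, and put $b=k-1-p$. For $i\geq2$,
\begin{align}
\lim_{\eps\to0}\eps^{-ib}\,P_k\big(\ad(g_\eps)\ad(z_{[1]})v_{[i]}\big)&=\frac{z\,v\,r_i^{(b)}}{p!\,(b+1)!},\label{eq:upper}\\
\lim_{\eps\to0}\eps^{-2(k-2)}\,P_k\big(\ad(g_\eps)[v',v]_{[1]}\big)&=\frac{[v',v]\,r_2^{(k-2)}}{2\,(k-2)!}.\label{eq:bottom}
\end{align}
In particular, for $1\leq J\leq k-1$ the space
\begin{equation}\label{eq:block}
\sum_{i=2}^n\sum_{p=1}^JV^{\otimes(p+1)}\otimes r_i^{(k-1-p)}
\end{equation}
has cost at most $N_J+2L$.
\end{lemma}
\begin{proof}
By \eqref{eq:left} and \eqref{eq:right}, the argument of $P_k$ in \eqref{eq:upper} is congruent to $z_{[1]}v_{[i]}g_\eps^{-1}$. Only monomials of $g_\eps^{-1}$ in the rows $i,\dots,n$ contribute. The lowest power of $\eps$ comes from those entirely in row $i$, and they add up to $\eps^{ib}(r_i^{(b)})_{[i]}$. This gives \eqref{eq:upper}, and \eqref{eq:bottom} follows in the same way. The cost bound follows from Corollary~\ref{cor:jets} and Lemma~\ref{lem:rules}(1).
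\end{proof}

\begin{proposition}\label{prop:explicit}
Let $k\geq3$, $n\geq2$ and $q=\lceil\sqrt d\rceil$. Then
\begin{enumerate}
\item $\mu_{d,k}(n)\leq\lceil d^{k-2}/n\rceil\,(d+5q+6)+2N_{k-2}$,
\item $\mu_{d,k}(n)\leq\lceil d^{b}/(n-1)\rceil\,(N_{k-1-b}+2b)$ for $1\leq b\leq k-2$,
\item $\mu_{d,3}(n)\leq\lceil qd/(n-1)\rceil\,(q+3)$ if $n-1\leq d$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Write $V=V_1\oplus\dots\oplus V_q$ with $\dim V_\alpha\leq q$. Choose a subspace $V_0$ of dimension at most $q$ that projects onto every $V_\alpha$. Then
\begin{equation}\label{eq:cover}
V\otimes V=V_0\otimes V+\sum_{\alpha\neq\alpha',\ \alpha,\alpha'\geq1}V_\alpha\otimes V_{\alpha'}.
\end{equation}
Put $R=\lceil d^{k-2}/n\rceil$ and $B=(q+2)R$. Let the list $A_1,\dots,A_B$ contain each of $V_1,\dots,V_q$ exactly $R$ times, and $V_0$ exactly $2R$ times.

Take generic paths $y_2,\dots,y_n$ with $N_{k-2}+B$ steps. Let $r_{\beta,i}\in V^{\otimes(k-2)}$ be level $k-2$ of the inverse signature of the first $N_{k-2}+\beta$ steps of $y_i$. Inversion is given by the antipode, which is linear. So Lemma~\ref{lem:krylov}(2), applied to one path after the other, shows that any $d^{k-2}$ of the $r_{\beta,i}$ form a basis.

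Apply Lemma~\ref{lem:rules}(1) to the path $\sum_i\eps^i(y_i)_{[i]}$, with the space $[(A_\beta)_{[1]},U]$ at vertex $N_{k-2}+\beta$. By \eqref{eq:upper} and \eqref{eq:bottom}, the space
\[
F=\sum_{\beta=1}^B\Big(V\otimes A_\beta\otimes r_{\beta,2}+\sum_{i=2}^nA_\beta\otimes V\otimes r_{\beta,i}\Big)
\]
has cost at most $2(N_{k-2}+B)+\sum_\beta(\dim A_\beta+1)\leq2N_{k-2}+R(d+5q+6)$.

For distinct $\alpha,\alpha'\geq1$, it contains $V_\alpha\otimes V_{\alpha'}\otimes r_{\beta,i}$ for $R(n-1)$ pairs $(\beta,i)$ belonging to $V_\alpha$, and for $R$ further pairs belonging to $V_{\alpha'}$. It contains $V_0\otimes V\otimes r_{\beta,i}$ for $2R(n-1)$ pairs. Both counts are at least $Rn\geq d^{k-2}$, so $F=V^{\otimes k}$ by \eqref{eq:cover}.

(2) There are $d^b$ paths with $b$ steps whose level $b$ signatures form a basis of $V^{\otimes b}$. Divide them into groups of at most $n-1$ and use \eqref{eq:block} with $J=k-1-b$.

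(3) By \eqref{eq:upper} with $L=1$, the space $A\otimes V\otimes\spn(r_2,\dots,r_n)$ has cost at most $q+3$ for any vectors $r_i\in V$ and any $A\subseteq V$ of dimension $q$. Take $\lceil qd/(n-1)\rceil$ such spaces, with generic $A$ and with the $r_i$ running cyclically through the letters. Each letter occurs in at least $q$ of them, and $q$ generic subspaces of dimension $q$ span $V$.
\end{proof}

Put $n^*=\lceil d^{(k-1)/2}\rceil$. By the symmetry in $m$ and $n$, it will be enough to consider $n\leq n^*$.

\begin{corollary}\label{cor:larged}
There is an absolute constant $C'$ such that $n\,\mu_{d,k}(n)\leq(1+C'/\sqrt d)\,d^{k-1}$ for all $d\geq2$, $k\geq3$ and $2\leq n\leq n^*$.
\end{corollary}
\begin{proof}
We have $N_j\leq(1+2/d)d^j$. For $n\leq\sqrt d$, part (1) of Proposition~\ref{prop:explicit} gives $n\mu\leq(d^{k-2}+\sqrt d)(d+5q+6)+4d^{k-3/2}$, which suffices.

Let $n>\sqrt d$, so that $n/(n-1)\leq1+2/\sqrt d$. If $k=3$, then $n\leq d$, and part (3) gives $n\mu\leq((1+2/\sqrt d)qd+d)(q+3)$. If $k\geq4$, use part (2) with $b=\lceil k/2\rceil$, and put $a=k-1-b\geq1$. Then $n\leq2d^{b-1/2}$ and $2b\leq2a+4\leq6d^{a-1}$. Hence $n\mu\leq(1+4/\sqrt d)(1+8/d)\,d^{k-1}$.
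\end{proof}

\section{High levels}\label{sec:high}

In this section $d\geq2$ is fixed and $k\to\infty$. The bounds above then lose a constant factor, because they use each strip in one degree only. We first show how to pack spaces that live in several degrees.

\subsection{A packing lemma}
For a series $x$ and a fixed level $a$, define tensors $x_w\in V^{\otimes a}$, indexed by words $w$, by
\[
x^{(a+p)}=\sum_{|w|=p}x_w\,w .
\]

\begin{lemma}\label{lem:slices}
Let $F\subseteq V^{\otimes a}$ have codimension at least $N_j$. There is a path with at most $N_j(a+j)$ steps whose signature $x$ makes the $x_w$ with $|w|\leq j$ linearly independent modulo $F$.
\end{lemma}
\begin{proof}
List these words as $w_1,\dots,w_{N_j}$ by weakly decreasing length. Suppose that $x_{w_1},\dots,x_{w_{s-1}}$ are independent modulo $F$. We claim that appending $a+j$ suitable steps makes the first $s$ of them independent.

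Assume not. Then they are dependent at $x$ itself, so $F'=F+\spn\{x_w:|w|\leq j\}$ is a proper subspace. We show by induction on $|u|$ that $(xu)^{(a)}\in F'$ for all words $u$ with $|u|\leq a$. This is a contradiction, because $(xu)^{(a)}=u$ when $|u|=a$.

Write $uw_s=v_1\cdots v_p$ with letters $v_i$, and put $g=xe^{\tau_1v_1}\cdots e^{\tau_pv_p}$. Near $\tau=0$ there are smooth functions $c_i$ with
\[
g_{w_s}-\sum_{i<s}c_i(\tau)\,g_{w_i}\in F.
\]
Apply $\partial_{\tau_1}\cdots\partial_{\tau_p}$ at $\tau=0$. The first term becomes $(xu)^{(a)}$. The sum becomes a combination of tensors $(xu')_{w_i}$, where $i<s$ and $u'$ is a subword of $uw_s$. Such a tensor equals $x_{w'}$ if $w_i=w'u'$, equals $(xu'')^{(a)}$ if $u'=u''w_i$, and vanishes otherwise. In the second case $|u''|<|u|$, since $|w_i|\geq|w_s|$ and $w_i\neq w_s$. So all these tensors lie in $F'$.
\end{proof}

\begin{lemma}[Packing]\label{lem:packing}
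Let $j\geq1$ and $a_1=a_0+Rj$. For each $a\in\{a_0,a_0+j,\dots,a_1-j\}$ let $H_a\subseteq T^{\leq j}(V)$ be a nonzero subspace. There is a list of pairs $(a,x)$, with $x$ the signature of a path with at most $N_ja_1$ steps, such that the spaces
\[
(xH_a)^{(a+j)}\otimes V^{\otimes(a_1-a-j)}
\]
have dimension $d^{a_1-a-j}\dim H_a$, their sum is direct, and its codimension in $V^{\otimes a_1}$ is at most
\[
\Big(\big(1-\tfrac1{2N_jd^j}\big)^R+N_jd^{-a_0}\Big)\,d^{a_1}.
\]
\end{lemma}
\begin{proof}
We treat the values of $a$ in increasing order. The earlier pairs give a subspace $F\subseteq V^{\otimes a}$, say of codimension $\kappa$. Repeated use of Lemma~\ref{lem:slices} yields $\lfloor\kappa/N_j\rfloor$ signatures $x$ whose tensors $x_w$ are jointly independent modulo $F$. For $h\in T^{\leq j}(V)$ we have
\[
(xh)^{(a+j)}=\sum_{|w|\leq j}x_w\otimes w\,h^{(j-|w|)} .
\]
Hence the spaces $(xH_a)^{(a+j)}$ have dimension $\dim H_a$ and form a direct sum with $F\otimes V^{\otimes j}$.

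If $\kappa\geq N_j$, we have added at least $\kappa/(2N_j)$ dimensions at level $a+j$. So the relative codimension $\kappa/d^a$ is multiplied by at most $1-1/(2N_jd^j)$. If $\kappa<N_j$, it is already below $N_jd^{-a_0}$.
\end{proof}

Reversal of words maps products of exponentials to products of exponentials. So Lemma~\ref{lem:packing} also holds with the order of all tensor factors reversed.

\subsection{Many rows}

\begin{proposition}\label{prop:many}
For fixed $d\geq2$ and $k\to\infty$, we have $\mu_{d,k}(n)\leq(1+o(1))\,d^{k-1}/(n-1)$, uniformly for $2\leq n\leq n^*$.
\end{proposition}
\begin{proof}
Fix $j$. Apply the reversed packing lemma with $H_a=T^{\leq j}(V)$, $a_0=\lceil2k/3\rceil$ and $R=\lfloor\sqrt k\rfloor$. After tensoring with $V^{\otimes(k-a_1)}$ on the left, a pair $(a,r)$ contributes the space
\[
\sum_{p=0}^jV^{\otimes(k-a-p)}\otimes r^{(a+p)},\qquad\text{of dimension }N_jd^{k-a-j}=(1-d^{-j-1})\frac{d^{k-a+1}}{d-1}.
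\]
By \eqref{eq:block}, a group of up to $n-1$ such spaces with the same $a$ has cost at most $N_{k-a-1}+2N_jk=(1+o(1))\,d^{k-a}/(d-1)$. The dimensions add up to at most $d^k$. So the complete groups have total cost at most
\[
\frac{(1+o(1))\,d^{k-1}}{(n-1)(1-d^{-j-1})}.
\]
The remaining codimension in $V^{\otimes a_1}$ is $o(d^{a_1})$. It is filled by $o(d^{a_1})$ tensors $r^{(a_1)}$ of paths with $a_1$ steps. Again by \eqref{eq:block}, a group of $n-1$ spaces $V^{\otimes(k-a_1)}\otimes r^{(a_1)}$ has cost $O(d^{k-a_1})$. The complete groups of this kind thus cost $o(d^k/n)$.

Finally, there are at most $R+1$ incomplete groups. They cost $O(\sqrt k\,d^{k/3})$, which is $o(d^{k-1}/n)$ because $n\leq n^*$. Since $j$ was arbitrary, the claim follows.
\end{proof}

\subsection{Few rows}
Now $n\geq2$ is fixed too, and the parameters of row $1$ can no longer be discarded. We start with a strip that uses nearly all of its parameters.

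\begin{lemma}\label{lem:strip}
For every $l\geq1$ there is a finite dimensional graded subspace $\kk\subseteq T(V)$, concentrated in degrees greater than $l+1$, such that
\[
\hh_l=\kk_{[1]}+\spn\{\ad(z_{[1]})v_{[i]}:\ z\text{ a word},\ 1\leq|z|\leq l,\ v\in V,\ i\geq2\}
\]
has cost at most $N_l$ for all large $k$, and $\dim\hh_l=(1-o(1))\,ndN_l$ as $l\to\infty$.
\end{lemma}
\begin{proof}
We use Chen's uniqueness theorem \cite{Chen}: an irreducible piecewise regular path is determined by its full signature up to translation and reparametrization. In particular, the full signature is injective on the open set of paths in $V$ with $N_l$ steps in which consecutive steps are linearly independent.

Choose a level $l'$ and a point of this set at which the differential of the signature truncated at $l'$ has the largest possible rank, over all levels and points. Near this point the rank is constant, and the kernel is annihilated by the differentials of all higher levels. A nonzero kernel would thus give a curve on which the full signature is constant. So the rank is $dN_l$, and this holds for a generic path $\gamma$.

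By \eqref{eq:tangent}, the space $\sum_i\ad(\lambda_i)V$ of Lie series has dimension $dN_l$, even after truncation at $l'$. Let $\kk$ be the part of its initial space in degrees greater than $l+1$. Lie elements of degree $p$ form a space of dimension at most $d^p/p$, so
\[
\dim\kk\geq dN_l-\sum_{p\leq l+1}d^p/p=(1-o(1))\,dN_l.
\]
For large $k$, the space $\ini(\tg(\gamma_{[1]}))$ contains $\kk_{[1]}$. By Lemma~\ref{lem:krylov}(1) it also contains the elements $\ad(z_{[1]})v_{[i]}\equiv z_{[1]}v_{[i]}$, which contribute $(n-1)d(N_l-1)$ further dimensions. Now apply Lemma~\ref{lem:rules}(3).
\end{proof}

The map $P$ is far from injective on $\hh_l$, since it forgets the rows. We repair this with a path whose length does not depend on $l$. Put $r_i=e^{i\cdot\mathtt1}e^{\mathtt2}$ and
\[
r=(r_n)_{[n]}\cdots(r_2)_{[2]}\equiv1+\sum_{i=2}^n(r_i-1)_{[i]}.
\]
Let $\tilde P$ be defined like $P$, but with the factors $p_1!$ and $p_n!$ omitted from \eqref{eq:P}.

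\begin{lemma}\label{lem:free}
For all $l$ and $c$, the linear map $h\otimes t\mapsto\tilde P(h\,r\,t_{[n]})$ from $\hh_l\otimes T^{\leq c}(V)$ to untruncated series is injective.
\end{lemma}
\begin{proof}
Up to $\equiv$, a nonzero element of the domain is a nontrivial combination of terms $w\otimes t$. Here $w$ and $t$ are words, the last letter of $w$ lies in some row, called its \emph{index}, and all other letters of $w$ lie in row $1$. Let $i\geq2$ be minimal such that a term of index at most $i$ occurs. Among these terms the index is determined by the word $w$. This is clear for $i>2$, and for $i=2$ the index is $1$ exactly if $|w|>l+1$.

Write $w=w'\mathtt1^p$ and $t=\mathtt2^qt'$ with $p$ and $q$ maximal. Fix a pair $(w',t')$ that occurs in a term of index at most $i$. For large $\alpha,\beta$, consider the coefficient of $w'\mathtt1^\alpha\mathtt2^\beta t'$ in the image. Only terms with this pair $(w',t')$ contribute. Such a term contributes once for each upper row $i'$ that is at least its index, with the factor
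\[
\frac{(i')^{\alpha-p}}{(\alpha-p)!\,(\beta-q)!}\cdot
\begin{cases}1&\text{if }i'=n,\\ 1/(\alpha+\beta-p-q+\delta)!&\text{if }i'<n.\end{cases}
\]
Here $\delta=1$ if the index equals $i'$, and $\delta=0$ otherwise. After multiplication by $\alpha!\,\beta!$ the coefficient is therefore
\[
n^\alpha Q_n(\alpha,\beta)+\frac1{(\alpha+\beta+1)!}\sum_{i'=2}^{n-1}(i')^\alpha Q_{i'}(\alpha,\beta)
\]
with polynomials $Q_{i'}$. If this vanishes for all large $\alpha,\beta$, comparing growth rates in $\alpha$ shows that every $Q_{i'}$ is zero.

In terms of falling factorials, however,
\[
Q_i=\sum_{p,q}c_{p,q}\,(\alpha)_p\,(\beta)_q\,(\alpha+\beta+1)_{p+q+1-\delta},
\]
where the last factor is absent if $i=n$. Each $(p,q)$ comes from at most one term, and not all $c_{p,q}$ vanish. Evaluate at $(\alpha,\beta)=(p,q)$, where $c_{p,q}\neq0$ and $p+q$ is minimal. Exactly one summand is nonzero, so $Q_i\neq0$.
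\end{proof}

\begin{proposition}\label{prop:few}
For fixed $d,n\geq2$ and $k\to\infty$, we have $\mu_{d,k}(n)\leq(1+o(1))\,d^{k-1}/n$.
\end{proposition}
\begin{proof}
Fix $l$ and $c$. Choose $j$ such that the map of Lemma~\ref{lem:free} remains injective after truncation at level $j$. Put $a_0=\lceil k/2\rceil$, $R=\lfloor\sqrt k\rfloor$ and $a_1=a_0+Rj$. Let $a_0\leq a\leq a_1-j$ and $b=k-a-j$.

Let $\phi\in\mathrm{GL}(U)$ multiply the rows $2,\dots,n-1$ by $2/k$ and fix the other two. Let $x$ be the signature of a path in $V$ with at most $N_jk$ steps. The path behind $r$ has $2(n-1)$ steps. So by Lemma~\ref{lem:rules} and Corollary~\ref{cor:jets}, the space
\[
\ad(x_{[1]})\,\ad\big(T^{\leq b+c}(V_{[n]})\big)\,\phi\big(\ad(r^{-1})\hh_l\big)
\]
has cost at most
\begin{equation}\label{eq:cost}
N_{b+c}\,(N_l+4n)+2N_jk .
\end{equation}
By \eqref{eq:left} and \eqref{eq:right}, it contains, up to $\equiv$, the elements $x_{[1]}\,\phi(hr)\,(tz)_{[n]}$ for $h\in\hh_l$, $t\in T^{\leq c}(V)$ and $z\in V^{\otimes b}$. By \eqref{eq:P}, their images under $P_k$ are
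\[
\frac1{(a+j)!\,b!}\,\big(x\,\Psi_a(h\otimes t)\big)^{(a+j)}\otimes z .
\]
Here $\Psi_a(h\otimes t)\in T^{\leq a+j}(V)$ is computed like $\tilde P(h\,r\,t_{[n]})$, except that a monomial with $s$ letters in the rows $2,\dots,n-1$ and $p$ letters in row $n$ receives the additional factor
\[
\Big(\frac2k\Big)^s\frac{(a+j)!\;b!}{(a+j-s-p)!\,(b+p)!}.
\]
Both $a/k$ and $b/k$ tend to $1/2$. So for $s+p\leq j$ this factor tends to $1$, uniformly in $a$. For large $k$, the truncation of $\Psi_a$ at level $j$ is therefore injective. It follows that $H_a:=\ini(\operatorname{im}\Psi_a)$ lies in $T^{\leq j}(V)$ and has dimension $N_c\dim\hh_l$. It does not depend on $x$.

Now scale the path behind $x$ by a factor tending to infinity. This singles out the lowest degree part of each element of $\operatorname{im}\Psi_a$. Hence $(xH_a)^{(a+j)}\otimes V^{\otimes b}$ has cost at most \eqref{eq:cost}.

Apply Lemma~\ref{lem:packing} to these $H_a$ and tensor with $V^{\otimes(k-a_1)}$. Each pair $(a,x)$ contributes $d^bN_c\dim\hh_l$ dimensions to a direct sum in $V^{\otimes k}$. Since $N_{b+c}\leq d^bN_c/(1-d^{-c-1})$, this sum has cost at most
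\[
(1+o(1))\,\frac{N_l+4n}{(1-d^{-c-1})\dim\hh_l}\;d^k.
\]
What remains is filled by $o(d^{a_1})$ spaces $x^{(a_1)}\otimes V^{\otimes(k-a_1)}$, where $x$ comes from a path with $a_1$ steps. By \eqref{eq:left}, each of them lies in $P_k\big(\ad(x_{[1]})\ad(T^{\leq k-a_1-1}(V_{[1]}))U\big)$, and so has cost $O(d^{k-a_1})$. Together they cost $o(d^k)$.

By Lemma~\ref{lem:strip}, the fraction above tends to $1/(nd)$ as $l,c\to\infty$.
\end{proof}

We can now assemble our main result.

\begin{theorem}\label{thm:main}
Let $\eps>0$. For all but finitely many pairs $(d,k)$ with $d\geq2$ and $k\geq3$ the following holds. If $m\geq n\geq2$ and $mn\geq(1+\eps)d^{k-1}$, then $\mathcal B_{d,k,m,n}=(\CC^d)^{\otimes k}$, and every tensor in $(\R^d)^{\otimes k}$ is the level $k$ signature of a piecewise bilinear membrane of order $(2m,n)$. The same is true for all $d\geq2$ and $k\geq3$ if $\eps=C/\sqrt d$ for an absolute constant $C$.
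\end{theorem}
\begin{proof}
It suffices to show that
\begin{equation}\label{eq:goal}
n\,\mu_{d,k}(n)\leq\sqrt{1+\eps}\;d^{k-1}\qquad\text{for }2\leq n\leq n^*.
\end{equation}
Indeed, if $n\leq n^*$ this gives $m\geq\mu_{d,k}(n)$. If $n>n^*$ it gives $m\geq\sqrt{mn}\geq\mu_{d,k}(n^*)$, and we leave the additional rows empty. In both cases Proposition~\ref{prop:fill} applies.

By Corollary~\ref{cor:larged}, \eqref{eq:goal} holds whenever $\eps\geq C/\sqrt d$, for a suitable $C$. This proves the last claim and leaves finitely many $d$ for a given $\eps$. Fix one of them, and choose $n_0\geq2$ with $n_0/(n_0-1)<\sqrt{1+\eps}$. For large $k$, Proposition~\ref{prop:many} gives \eqref{eq:goal} for $n\geq n_0$, and Proposition~\ref{prop:few} gives it for the finitely many $n<n_0$.
\end{proof}

\section{Polynomial membranes}\label{sec:poly}

Now $W$ is the space of polynomials of degree at most $n$ vanishing at $0$. We can no longer concatenate, so we separate contributions by their exponents. For a path $\gamma$ put
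\[
\mathcal L_p(\gamma)=\spn\{\sigma^{(p)}(\gamma|_{[0,s]}):0\leq s\leq1\}.
\]

\begin{lemma}\label{lem:words}
For each $p\geq1$ there is an integer $K_p$ with the following property. If $Z\subseteq E^{\otimes p}$ is spanned by $r\geq1$ decomposable tensors, then $Z\subseteq\lim_{\eps\to0}\mathcal L_p(\gamma_\eps)$ for polynomial paths $\gamma_\eps$ in $E$ of degree at most $K_pr$.
\end{lemma}
\begin{proof}
At the expense of a factor $p!$ in $r$, assume that $Z$ is stable under permutations of the factors. Let it be spanned by $w_\beta=x_{\beta,1}\cdots x_{\beta,p}$ for $1\leq\beta\leq r$. Put $K=4p$, $\Sigma=K+\dots+K^p$, $\nu_\beta=1+\beta K^{p+1}$ and
\[
\gamma_\eps(s)=\sum_{\beta=1}^r\sum_{q=1}^p\big(\eps^{\nu_\beta^2}s^{\nu_\beta}\big)^{K^q}x_{\beta,q}.
\]
The space $\mathcal L_p(\gamma_\eps)$ contains the coefficient of $s^{\Sigma\nu_\beta}$ in $\sigma^{(p)}(\gamma_\eps|_{[0,s]})$. A product $x_{\beta_1,q_1}\cdots x_{\beta_p,q_p}$ contributes to it if $\sum_iK^{q_i}\nu_{\beta_i}=\Sigma\nu_\beta$. Reducing modulo $K^{p+1}$ and comparing digits in base $K$ shows that $(q_1,\dots,q_p)$ is a permutation of $(1,\dots,p)$. By strict convexity, the exponent $\sum_iK^{q_i}\nu_{\beta_i}^2$ of $\eps$ is then at least $\Sigma\nu_\beta^2$, with equality only if all $\beta_i=\beta$.

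So the normalized coefficient tends to $\Xi w_\beta$, where
\[
\Xi(x_1\cdots x_p)=\sum_{\pi\in S_p}c_\pi\,x_{\pi(1)}\cdots x_{\pi(p)},\qquad c_\pi=\prod_{i=1}^p\frac{K^{\pi(i)}}{K^{\pi(1)}+\dots+K^{\pi(i)}}.
\]
The $c_\pi$ are positive and add up to $1$ by the shuffle identity. Moreover $c_{\mathrm{id}}\geq(1-1/K)^p>1/2$. Hence $\Xi$ is invertible, and $\Xi Z=Z$.
\end{proof}

\begin{lemma}\label{lem:polyfill}
Let $Z\subseteq U^{\otimes(k-1)}$ be spanned by $r$ decomposable tensors, and let $P(\ad(Z)U)=V^{\otimes k}$. Then $\sigma^{(k)}$ maps the polynomial membranes of order $(m,n)$ onto $V^{\otimes k}$ for all $m\geq2kK_{k-1}r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:words} there is a path $\gamma$ of degree at most $K_{k-1}r$ such that $\mathcal L=\mathcal L_{k-1}(\gamma)$ satisfies $P(\ad(\mathcal L)U)=V^{\otimes k}$. The path $s\mapsto\gamma(4s(1-s))$ has signature $1$ and the same space $\mathcal L$. For this path, $g(s)^{(k-1)}$ is a polynomial of degree less than $m$. Its integrals against the polynomials of degree less than $m$ therefore exhaust $\mathcal L$. By \eqref{eq:variation}, $\sigma^{(k)}$ is a submersion at a point where it vanishes. We conclude by scaling.
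\end{proof}

\begin{lemma}\label{lem:quadratic}
If $n\geq2$, then $Z=(V\otimes t^2)^{\otimes(k-1)}$ satisfies $P(\ad(Z)U)=V^{\otimes k}$.
\end{lemma}
\begin{proof}
For a word $w$ and a letter $v$ we have $\ad(w)v=\sum w'v\overline{w''}$, summed over all splittings of $w$ into complementary subwords. Let $|w|=k-1$. Attach $t^2$ to the letters of $w$ and $t$ to $v$, and apply $P$. The result is $D(wv):=\sum\omega_{|w'|}\,w'v\overline{w''}$, where
\[
\omega_a=\int_0^1\frac{t^{2a}(1-t^2)^{k-1-a}}{a!\,(k-1-a)!}\,\mathrm dt=\frac{\Gamma(a+\frac12)}{2\,a!\,\Gamma(k+\frac12)}=c\int_0^1\frac{q^a\,\mathrm dq}{\sqrt{q(1-q)}}
\]
and $c>0$ depends only on $k$. It suffices to show that the endomorphism $D$ of $V^{\otimes k}$ is invertible.

By the last formula, $D$ is an integral, against a positive density on $(0,1)$, of the $q$-bracketing operators $D_q(wv)=\sum q^{|w'|}w'v\overline{w''}$. For a word $u=wv$ we have $(q-1)D_q(u)=\sum q^{|u'|}u'\overline{u''}$. Lie elements are primitive for the coproduct $u\mapsto\sum u'\otimes u''$. So for homogeneous Lie elements $l_1,\dots,l_j$,
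\[
D_q(l_1\cdots l_j)=\frac{\prod_i(q^{\deg l_i}-1)}{q-1}\;l_1\cdots l_j+(\text{products of fewer Lie elements}).
\]
Thus all $D_q$ are triangular in one Poincar\'e--Birkhoff--Witt basis. Each diagonal entry is nonzero and of constant sign on $(0,1)$. Hence $D$ is invertible.
\end{proof}

\begin{theorem}\label{thm:poly}
For each $k\geq3$ there is a constant $C_k$ such that, if $m,n\geq2$ and $mn\geq C_kd^{k-1}$, every tensor in $(\R^d)^{\otimes k}$ is the level $k$ signature of a polynomial membrane of order $(m,n)$. In particular, $\mathcal P_{d,k,m,n}=(\CC^d)^{\otimes k}$.
\end{theorem}
\begin{proof}
Assume $m\geq n$, so that $m\geq C_kd^{k-1}/n$ and $m\geq\sqrt{C_k}\,d$. It then suffices to satisfy the hypothesis of Lemma~\ref{lem:polyfill} with $r=O_k(d^{k-1}/n+d)$. Put $\rho=\lfloor(n-2)/(2kK_{k-2})\rfloor$. If $\rho=0$, then $n$ is bounded in terms of $k$, and Lemma~\ref{lem:quadratic} gives $r=d^{k-1}$.

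Let $\rho\geq1$ and $M=K_{k-2}\rho$. Choose $\varphi\in W$ such that $\int_0^1\dot\varphi\,\psi\,\mathrm dt=\psi(0)$ for all polynomials $\psi$ of degree less than $n$. View a polynomial path $y$ in $V$ of degree at most $M$, with $y(0)=0$, as an element of $U$. For $x\in V$, the tensor $w=y^{k-2}(x\otimes\varphi)\in U^{\otimes(k-1)}$ is decomposable.

Let $f\in W$ have degree at most $(k-2)M+1$, and consider a monomial of $\ad(w)(v\otimes f)$. In the integral defining $P$, integrate out all variables except that of $\varphi$. This leaves a polynomial of degree at most $2(k-2)M+1<n$. It vanishes at $0$ unless $x\otimes\varphi$ is the first letter. Therefore
\[
P\big(\ad(w)(v\otimes f)\big)=(-1)^k\,x\otimes v\otimes\int_0^1\dot f(t)\,\sigma^{(k-2)}(y|_{[t,1]})\,\mathrm dt .
\]
Varying $v$ and $f$, we obtain $x\otimes V\otimes\spn_t\sigma^{(k-2)}(y|_{[t,1]})$. By Lemma~\ref{lem:words}, applied to the reversed path, the last factor can be made to approximate any $\rho$ given words. Letting $x$ run through the letters, we see that $r=d\lceil d^{k-2}/\rho\rceil$ tensors $w$ suffice.
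\end{proof}

\section{Signature matrices}\label{sec:matrix}

At level two the threshold is governed by $m+n$ rather than $mn$.

\begin{theorem}\label{thm:matrix}
Let $m,n\geq2$. Then $\mathcal M_{d,m,n}=\CC^{d\times d}$ if and only if either $m+n>d$, or $m+n=d$ is odd and $m,n\geq3$.
\end{theorem}
\begin{proof}
The case $m+n>d$ is \eqref{eq:LS}. By \cite[Corollary 4.9]{LS}, the skew-symmetric part of a matrix in $\mathcal M_{d,m,n}$ has rank at most $m+n-2$ if $m+n$ is even, and at most $m+n-1$ if $m+n$ is odd. The generic rank is $2\lfloor d/2\rfloor$. This leaves only $d=m+n$ with, say, $m$ even and $n$ odd.

Put $\tau=\begin{psmallmatrix}0&1\\-1&0\end{psmallmatrix}$ and $G=\begin{psmallmatrix}1&1\\-1&0\end{psmallmatrix}$. By \cite[Section 4 and the proof of Lemma 4.6]{LS}, $\mathcal M_{d,m,n}$ is the closure of the set of Gram matrices of $d$ vectors for the complex bilinear form
\[
\big(G\oplus\tau^{\oplus\frac{m-2}2}\big)\otimes\big(I_1\oplus\tau^{\oplus\frac{n-1}2}\big)\;\cong\;G\oplus\tau^{\oplus\frac{m-2}2}\oplus(G\otimes\tau)^{\oplus\frac{n-1}2}\oplus I_{(m-2)(n-1)}.
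\]

\textit{The case $m\geq4$.} A general $d\times d$ matrix is congruent to a direct sum of $I_1$ and $(d-1)/2$ blocks of size two with invertible symmetric and skew-symmetric parts. To see this, normalize the symmetric part to $I_d$ and conjugate the skew-symmetric part into a Cartan subalgebra of $\mathfrak{so}_d$. Each such block is congruent to some $\tau+\operatorname{diag}(1,c^2)$, and also to an antidiagonal matrix.

The first of these forms is the Gram matrix of $e_1$ and $e_2+ce_3$ in $G\oplus I_1$. It is also that of $e_1+e_3$ and $e_2+ce_4$ in $\tau\oplus I_2$. In $G\otimes\tau$, the vectors $e_1\otimes e_1$ and $(\alpha e_1+\beta e_2)\otimes e_2$ have the Gram matrix $\begin{psmallmatrix}0&\alpha+\beta\\\beta-\alpha&0\end{psmallmatrix}$. So we can realize $1+\frac{m-2}2+\frac{n-1}2=\frac{d-1}2$ arbitrary blocks of this kind. Together with the summand $I_1$, this uses $m$ dimensions of the identity block, and $m\leq(m-2)(n-1)$.

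\textit{The case $m=2$.} The subspace $(e_2\otimes\CC^2)^{\oplus\frac{n-1}2}$ is totally isotropic and lies in the kernel of the skew-symmetric part of the form. Its codimension is $n+1<d$, so it contains a nontrivial combination of any $d$ vectors. Hence each Gram matrix $S$, with skew-symmetric part $S^{\mathsf{sk}}$, admits a vector $z\neq0$ with $S^{\mathsf{sk}}z=0$ and $z^\top Sz=0$. The adjugate of $S^{\mathsf{sk}}$ is a multiple of $zz^\top$, so
\begin{equation}\label{eq:hypersurface}
\operatorname{tr}\big(\operatorname{adj}(S^{\mathsf{sk}})\,S\big)=0 .
\end{equation}
This equation fails for $S=\tau^{\oplus\frac{d-1}2}\oplus I_1$.
\end{proof}

For $d=5$, equation \eqref{eq:hypersurface} is a closed form for the quintic that was found by computer in \cite[Example 4.15]{LS}.

\section{Outlook and open questions}\label{sec:outlook}

Our constructions spend a small share of the columns on moving between strips, and the parameters in those columns are not used. This is why we reach \eqref{eq:necessary} only asymptotically.

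\begin{question}\label{q:exact}
Let $k\geq3$ and $m,n\geq2$. Is $\dim\mathcal B_{d,k,m,n}=\min(dmn,d^k)$? In particular, does Theorem~\ref{thm:main} hold with $\eps=0$?
\end{question}

The values computed in \cite[Section 5]{LS} for $d=k=3$ agree with this formula. For polynomial membranes the gap to the parameter count is larger.

\begin{question}
Can the constant $C_k$ in Theorem~\ref{thm:poly} be replaced by $1+o(1)$ if one only asks for Zariski density?
\end{question}

\end{document}
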